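\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Measurable Riemann mapping theorem for curves]{The measurable Riemann mapping theorem for quasiregular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

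\begin{abstract}
In dimensions $n\ge3$, a measurable conformal structure is in general not induced by a quasiregular mapping. We show that this obstruction disappears for quasiregular curves. For $m\ge m(n)$ and an open and dense set of calibrations $\omega\in\Lambda^n\R^m$, every bounded measurable conformal structure on $\R^n$ is induced by a quasisymmetric embedding $\R^n\to\R^m$ which is a quasiregular $\omega$-curve. Thus a generic calibrated geometry of large codimension satisfies both Liouville's theorem and the measurable Riemann mapping theorem.

We also show that every $A_1$ weight is comparable to the Jacobian of a quasiregular curve, which is false for quasiconformal mappings, and that every bounded measurable conformal structure on $\R^n$ is induced by a quasisymmetric embedding into $\R^{n+1}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

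Much of the planar theory of quasiconformal mappings rests on the measurable Riemann mapping theorem of Morrey \cite{Mor} and Ahlfors and Bers \cite{AB}: \emph{every bounded measurable conformal structure on $\R^2$ is induced by a quasiconformal homeomorphism of $\R^2$.} Here a \emph{$K$-bounded measurable conformal structure} on $\R^n$ is a measurable field $G$ of symmetric matrices with $\det G=1$ and $K^{-1}I\le G\le KI$. A map $F\in W^{1,n}_\loc(\R^n,\R^m)$ \emph{induces} $G$ if it solves the Beltrami system
\begin{equation}\label{eq:Beltrami}
(DF)^tDF=\lambda^2G\quad\text{almost everywhere}
\end{equation}
for some measurable function $\lambda>0$.

For $m=n\ge3$, the system is overdetermined. For $G=I$ its orientation preserving solutions are M\"obius transformations, by Liouville's theorem, and for smooth $G$ it is obstructed by the Weyl and Cotton tensors. The lack of an existence theorem is one of the basic differences between the planar and the higher dimensional theory; see Iwaniec and Martin \cite{IM}.

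In this article we solve \eqref{eq:Beltrami} in the class of quasiregular curves, introduced by Pankka \cite{Pan}. Let $\omega\in\Lambda^n\R^m$ be a \emph{calibration}, that is, a constant coefficient form of comass one. A map $F\in W^{1,n}_\loc(\R^n,\R^m)$ is a \emph{$K'$-quasiregular $\omega$-curve} if
\[
\norm{DF}^n\le K'\,(\star F^*\omega)\quad\text{almost everywhere.}
\]
For $K'=1$ and $n\ge3$ these curves are very rigid. Ikonen and Pankka \cite[Theorem 1.10]{IP} proved that a generic calibration has the \emph{Liouville property}: its nonconstant $1$-quasiregular curves are restrictions of M\"obius transformations. For arbitrary calibrations, such curves have discrete fibers and critical sets; see Ikonen \cite{Iko} and Iliashenko \cite{Ili}. In the other direction, \cite[Corollary 1.9]{IP} gives a quasiregular curve whose pull-back metric is not the pull-back metric of any quasiregular mapping. This leads to the following problem.

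\begin{question*}[Beltrami problem for curves]
Which measurable conformal structures on $\R^n$ are induced by quasiregular $\omega$-curves?
\end{question*}

\subsection{Solvability of the Beltrami system}

Let $\vol^\times_k=\sum_{i=1}^k\pi_i^*\vol_{\R^n}$ be the sum of the volume forms of the factors of $(\R^n)^k$. This calibration was studied by Heikkil\"a, Pankka, and Prywes \cite{HPP}. For $n\ge3$ it has the Liouville property.

\begin{definition*}
A form $\omega\in\Lambda^n\R^m$ \emph{contains $k$ volume forms} if $L^*\omega=\vol^\times_k$ for some injective linear map $L\colon(\R^n)^k\to\R^m$.
\end{definition*}

Our main theorem states that, for such forms, every bounded structure occurs.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For $n\ge2$ there exists $k=k(n)$ with the following property. Let $\omega\in\Lambda^n\R^m$ be a calibration containing $k$ volume forms, and let $G$ be a $K$-bounded measurable conformal structure on $\R^n$. Then $G$ is induced by an $\eta$-quasisymmetric embedding $F\colon\R^n\to\R^m$ which is a $K'$-quasiregular $\omega$-curve, where $\eta$ and $K'$ depend only on $\omega$ and $K$. Moreover, $F\in W^{1,p}_\loc$ for every $p<\infty$, and $F(\R^n)$ is Ahlfors $n$-regular.
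\end{restatable}

Recall that an embedding $F$ is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if $|x-y|\le t|x-z|$ implies $|F(x)-F(y)|\le\eta(t)|F(x)-F(z)|$. The assumption on $\omega$ is generic in large codimension.

\begin{restatable}{theorem}{genericthm}\label{thm:generic}
For $n\ge3$ and $m\ge m(n)$, Theorem \ref{thm:main} applies to an open and dense set of calibrations in $\Lambda^n\R^m$. In particular, it applies to a dense $G_\delta$ set of calibrations having the Liouville property.
\end{restatable}

For regular $G$ one may look for a solution in the form of a graph $x\mapsto(x,h(x))$, where $h$ is a Lipschitz map given by the isometric embedding theory of Nash \cite{Nas} and Kuiper \cite{Kui}. For measurable $G$ this is impossible in every codimension, even locally.

\begin{restatable}{proposition}{nonlip}\label{prop:nonlip}
For $n\ge3$ there is a $2$-bounded measurable conformal structure on $\R^n$ such that no map inducing it is Lipschitz in any nonempty open set.
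\end{restatable}

Thus $\norm{DF}$ may be forced to be unbounded in every open set, and the main difficulty is to make $\star F^*\omega$ grow at the same rate as $\norm{DF}^n$.

\begin{remark*}
We have not optimized $k(n)$, and we make no uniqueness claim. We do not know whether the conclusion of Theorem \ref{thm:main} holds for the Special Lagrangian, associative, or Cayley calibrations.
\end{remark*}

\subsection{Jacobians of quasiregular curves}

The difficulty above is an instance of the quasiconformal Jacobian problem of David and Semmes \cite{DS}: which weights are comparable to Jacobians of quasiconformal mappings? We refer to \cite{BHS} for a survey. Semmes \cite{Sem} showed that the geometry defined by an $A_1$ weight admits a bi-Lipschitz embedding into some Euclidean space. However, Bishop \cite{Bis} constructed an $A_1$ weight in the plane which is not comparable to any quasiconformal Jacobian. For curves there are no such examples.

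\begin{restatable}{theorem}{jacthm}\label{thm:jac}
Let $n\ge2$, let $\omega\in\Lambda^n\R^m$ be a calibration containing $k(n)$ volume forms, and let $w$ be an $A_1$ weight on $\R^n$. Then there is a quasiregular $\omega$-curve $F\colon\R^n\to\R^m$ for which
\[
C^{-1}w\le\star F^*\omega\le\norm{DF}^n\le Cw\quad\text{almost everywhere,}
\]
where $C$ depends only on $\omega$ and the $A_1$ constant of $w$.
\end{restatable}

Comparability cannot be improved to the equation $\star F^*\omega=w$. Indeed, by a theorem of Tak\'a\v{c} \cite{Tak}, there are bounded functions which are not sums of Jacobians of Lipschitz maps.

\subsection{Codimension one}

If we drop the calibration and ask only for a quasisymmetric embedding, one extra dimension is enough.

\begin{restatable}{theorem}{codimthm}\label{thm:codim}
Let $n\ge2$ and let $G$ be a $K$-bounded measurable conformal structure on $\R^n$. Then there is a quasiconformal homeomorphism $H\colon\R^{n+1}\to\R^{n+1}$, with dilatation bounded in terms of $n$ and $K$, whose restriction to $\R^n\times\{0\}$ belongs to $W^{1,p}_\loc$ for every $p<\infty$ and induces $G$.
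\end{restatable}

For $n\ge3$ the codimension is optimal. The proof goes through a Nash--Kuiper theorem for lower semicontinuous metrics, Theorem \ref{thm:NK}, which is also the second ingredient of Theorem \ref{thm:main}. It uses piecewise affine convex integration; see \cite{Gro,KSS} for the case of continuous metrics. A different construction of rough quasiplanes in codimension one is due to David and Toro \cite{DT}.

\subsection{Applications to quasiregular mappings and quasiconformal groups}

Let $F$ be an embedding as in Theorem \ref{thm:main} or \ref{thm:codim}, and let $\Sigma=F(\R^n)$. We call a map $\varphi\colon\Sigma\to\R^l$ \emph{conformal} if $\varphi\circ F$ and $F$ induce the same conformal structure. In other words, the differential of $\varphi$ is a similarity on almost every tangent plane of $\Sigma$.

\begin{corollary}\label{cor:applications}
Let $n\ge2$.
\begin{enumerate}
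\item Every nonconstant quasiregular map $f\colon\R^n\to\R^n$ factors as $f=\varphi\circ F$, where $F\colon\R^n\to\Sigma$ is quasisymmetric and $\varphi\colon\Sigma\to\R^n$ is conformal.
\item Every uniformly quasiconformal group acting on $\R^n$ is conjugate, by a quasisymmetric map $F\colon\R^n\to\Sigma$, to a group of conformal self-maps of $\Sigma$.
\end{enumerate}
In both cases we may take either $F$ to be a quasiregular curve with Ahlfors regular image, or $\Sigma$ to be a quasiplane in $\R^{n+1}$.
\end{corollary}

The first statement is a form of Sto\"ilow's theorem valid in all dimensions; compare with the conditional statement in \cite[Theorem 1.8]{IP}. In the second, $\Sigma$ cannot be replaced by $\R^n$ for $n\ge3$, by an example of Tukia \cite{Tuk81}.

\subsection*{Organization of the article}

Section \ref{sec:prelim} collects facts on weights and semicontinuous functions. In Section \ref{sec:div} we construct Lipschitz vector fields with large divergence on a given small set, and in Section \ref{sec:jac} we use them to prove Theorem \ref{thm:jac}. Section \ref{sec:NK} treats lower semicontinuous metrics. Theorems \ref{thm:main} and \ref{thm:codim} are proved in Section \ref{sec:Beltrami}, and Theorem \ref{thm:generic} in Section \ref{sec:generic}.

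\section{Preliminaries}\label{sec:prelim}

Balls and cubes are open. We write $|E|$ for the Lebesgue measure, $\norm{\cdot}$ for the operator norm, and $f_E$ for the mean of $f$ over $E$. Inequalities between symmetric matrices are inequalities between quadratic forms.

\subsection{Weights}

Let $Mf(x)=\sup_{B\ni x}|f|_B$ be the uncentered maximal function over balls. It is lower semicontinuous, and $Mf\ge f$ everywhere if $f\ge0$ is lower semicontinuous. A positive locally integrable function $w$ is an \emph{$A_1$ weight} if $Mw\le Cw$ almost everywhere. We use two standard facts; see \cite{GR}. If $w\in A_1$, then $w^q\in A_1$ for some $q\in(1,2]$, quantitatively. If $0<Mf<\infty$ almost everywhere, then $(Mf)^{1/2}\in A_1$ with a constant depending only on $n$.

Let $1<q\le2$. We say that $w\colon\R^n\to(0,\infty]$ is \emph{$(q,A)$-regular} if it is lower semicontinuous, finite almost everywhere, and $M(w^q)\le Aw^q$ everywhere. If $u\in A_1$ with constant $A$, then $M(Mu)\le A\,Mu$ everywhere. Hence $(Mu+\varepsilon)^{1/q}$ is $(q,A)$-regular for each $\varepsilon\ge0$. We write $w(E)=\int_Ew$ and
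\[
d_w(x,y)=w\bigl(B(x,|x-y|)\bigr)^{1/n}.
\]

\begin{lemma}\label{lem:qs}
Let $w$ be $(q,A)$-regular, and let $F\in W^{1,1}_\loc(\R^n,\R^m)$ be a continuous map satisfying $\norm{DF}^n\le C_0w$ almost everywhere and $|F(x)-F(y)|\ge d_w(x,y)/C_0$ for all $x,y$. Then $F$ is quasisymmetric and $F(\R^n)$ is Ahlfors $n$-regular, quantitatively.
\end{lemma}

\begin{proof}
Every ball satisfies $(w^q)_B\le A\inf_Bw^q$. Morrey's inequality with exponent $nq$ therefore gives $|F(x)-F(y)|\le Cd_w(x,y)$. The same bound and H\"older's inequality give $w(tB)\le Ct^nw(B)$ for $t\ge1$ and $w(tB)\le Ct^{n(1-1/q)}w(B)$ for $t\le1$. Hence $F$ is quasisymmetric. The preimage of $B(F(x),r)$ lies between two balls centered at $x$ whose $w$-measures are comparable to $r^n$. Thus the push-forward of $w\,dx$ is an Ahlfors $n$-regular measure on $F(\R^n)$.
\end{proof}

\subsection{Differences of semicontinuous functions}

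Let $b\ge0$ be measurable and finite almost everywhere. We write $f\prec b$ if there are lower semicontinuous functions $f_\pm\colon\R^n\to[0,\infty]$ with
\[
f=f_+-f_-\quad\text{and}\quad f_++f_-\le b\qquad\text{almost everywhere.}
\]
In particular $|f|\le b$. For matrices, the relation is required of each entry. Nonnegative lower semicontinuous functions are closed under products and countable sums, which gives the following rules.
\begin{enumerate}
\item If $f_i\prec b_i$, then $f_1f_2\prec b_1b_2$. If also $\sum_ib_i<\infty$ almost everywhere, then $\sum_if_i\prec\sum_ib_i$.
\item If $f$ is continuous in an open set $U$, then $\one_Uf\prec\one_U|f|$.
\item If $f\in L^p$, where $p<\infty$, then $f\prec b$ for some $b$ with $\norm{b}_p\le2\norm{f}_p$.
\end{enumerate}
For (3), write $f=\sum_i\phi_i$ with $\phi_i$ continuous and $\sum_i\norm{\phi_i}_p\le2\norm{f}_p$.

\section{A one-sided divergence equation}\label{sec:div}

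The equation $\dv v=f$ with bounded $f$ need not have a Lipschitz solution \cite{McM}. The following inequality is sufficient for us. Related statements are due to Fischer and Kneuss \cite{FK} in the plane, and to De Masi and Marchese \cite{DM} for singular measures. Our proof combines the iteration of Rubio de Francia (see \cite{GR}) with a Lipschitz truncation.

\begin{lemma}\label{lem:div}
For $1<p<\infty$ there are $C,\delta_0>0$, depending only on $n$ and $p$, with the following property. Let $Q$ be a cube and let $U\subset Q$ be open with $|U|\le\delta|Q|$, where $\delta\le\delta_0$. Then there is a Lipschitz map $v\colon\R^n\to\R^n$, vanishing outside $3Q$, for which
\[
\dv v\ge\one_U-C\delta^{1/p}\quad\text{almost everywhere},\qquad Dv\prec C.
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ has unit side. Let $P=2Q$. By Bogovski\u{\i}'s theorem \cite{Bog}, there is a bounded linear operator $T\colon L^p(P)\to W^{1,p}_0(P,\R^n)$ with $\dv Tf=f-f_P$ in $P$. We extend all functions on $P$ by zero.

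Let $f_0=\one_U$. Given $f_i$, choose $b_i$ vanishing outside $P$ with $DTf_i\prec b_i$ and $\norm{b_i}_p\le C\norm{f_i}_p$, and set $f_{i+1}=\one_PMf_i+b_i$. Then $\norm{f_{i+1}}_p\le C_0\norm{f_i}_p$. Let
\[
\theta=\frac1{2C_0},\qquad S=\sum_{i\ge0}\theta^if_i,\qquad V=TS,\qquad\sigma=S_P.
\]
Then $S\ge\one_U$, both $\norm{S}_p$ and $\sigma$ are at most $2\delta^{1/p}$, and
\begin{equation}\label{eq:RdF}
MS\le S/\theta\ \text{ in }P,\qquad DV\prec S/\theta,\qquad\dv V\ge S-\sigma.
\end{equation}

We now smooth $V$ in the open set $\Omega=\{MS>1/2\}$, which contains $U$. Let $d=\dist(\cdot,\R^n\setminus\Omega)$. Since $\norm{S}_1\le C\delta^{1/p}$, for small $\delta_0$ we have $\Omega\subset3Q$ and, by the weak type estimate for $M$, also $d\le1/2$. Let $r$ be a regularized distance \cite[Chapter VI]{Ste}: $r$ is $1$-Lipschitz, smooth in $\Omega$, and $c(n)d\le r\le d$. Fix a smooth probability density $\phi$ supported in the unit ball. For $0<\varepsilon\le1/2$ to be chosen, set
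\[
v(x)=\int V(x+\varepsilon r(x)z)\phi(z)\,dz,\qquad S_*(x)=\int S(x+\varepsilon r(x)z)\phi(z)\,dz.
\]
The maps $x\mapsto x+\varepsilon r(x)z$ are uniformly bi-Lipschitz, so $v\in W^{1,p}$. Outside $\Omega$ we have $v=V$, and hence $Dv=DV$ almost everywhere. In particular, $v$ vanishes outside $3Q$. In $\Omega$ the map $v$ is smooth and
\[
Dv(x)=\int DV(x+\varepsilon r(x)z)\bigl(I+\varepsilon z\otimes\nabla r(x)\bigr)\phi(z)\,dz.
\]
By \eqref{eq:RdF}, we may fix $\varepsilon=\varepsilon(n,p)$ so that, in $\Omega$,
\[
\norm{Dv}\le CS_*\quad\text{and}\quad\dv v\ge S_*-\sigma-C\varepsilon S_*\ge S_*/2-\sigma.
\]
For $x\in\Omega$, the ball $B(x,2d(x))$ contains a point where $MS\le1/2$. Thus $S_*(x)\le C$. For $x\in U$, the ball $B(x,d(x))$ lies in $\Omega\cap P$, where $S\ge\theta/2$. Thus $S_*(x)\ge\theta/2$. It follows that $\dv v\ge(\theta/4)\one_U-\sigma$ almost everywhere in $\R^n$.

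Finally, $\one_\Omega Dv\prec C$ by continuity. Write an entry of $DV$ as $f_+-f_-$ according to \eqref{eq:RdF}. Since $S\le1/2$ almost everywhere outside $\Omega$, the corresponding entry of $(1-\one_\Omega)Dv$ equals
\[
(1-\one_\Omega)\bigl(\min\{f_+,1/\theta\}-\min\{f_-,1/\theta\}\bigr).
\]
Hence $Dv\prec C$, and $v$ has a Lipschitz representative. The map $4v/\theta$ has the required properties.
\end{proof}

\section{Jacobians of quasiregular curves}\label{sec:jac}

The following construction uses the fields of Lemma \ref{lem:div} to move Jacobian from each superlevel set of the weight into the next one. As in the embeddings of Assouad \cite{Ass} and Semmes \cite{Sem}, distant cubes and distant generations share the same coordinates of the target.

\begin{proposition}\label{prop:jac}
There is $k_0=k_0(n)$ with the following property. If $w$ is $(q,A)$-regular and $\inf w>0$, then there is a continuous map $F\in W^{1,nq}_\loc(\R^n,(\R^n)^{k_0})$ for which
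\begin{equation}\label{eq:jac}
\star F^*\vol^\times_{k_0}\ge C^{-1}w\quad\text{almost everywhere},\qquad DF\prec Cw^{1/n}.
\end{equation}
If $q=2$, then also $|F(x)-F(y)|\ge C^{-1}d_w(x,y)$ for all $x,y$. Here $C=C(n,q,A)$.
\end{proposition}

\begin{proof}
We may assume that $\inf w=1/2$. Fix $x_0$ with $w(x_0)\le1$. Let $\beta\ge2$ be a large number, to be chosen depending only on $n$, $q$, and $A$. In this proof, constants denoted by $C$ do not depend on $\beta$. Set
\[
U_0=\R^n\setminus\{x_0\},\qquad U_j=\{w>\beta^{nj}\}\quad\text{for }j\ge1,
\]
and $d_j=\dist(\cdot,\R^n\setminus U_j)$. These open sets decrease. The level $J(x)=\max\{j:x\in U_j\}$ is finite almost everywhere, and
\begin{equation}\label{eq:level}
\tfrac12\beta^{nJ}\le w\le\beta^{n(J+1)}.
\end{equation}
If a ball $B$ meets $\R^n\setminus U_j$, then $(w^q)_B\le A\beta^{nqj}$, and hence
\begin{equation}\label{eq:density}
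|U_l\cap B|\le A\beta^{-nq(l-j)}|B|\quad\text{for }l>j.
\end{equation}
Taking $B=B(x,2d_j(x))$, we obtain
\begin{equation}\label{eq:decay}
d_l\le C\beta^{-q(l-j)}d_j\quad\text{for }l\ge j.
\end{equation}

\emph{The map.} By slightly enlarging the cubes of a sufficiently fine Whitney decomposition, we cover $U_j$ by a family $\mathcal W_j$ of cubes $Q$ such that $5Q\subset U_j$ and the side of $Q$ is comparable to $d_j$ on $5Q$. We color $\mathcal W_j$ with $N_0=N_0(n)$ colors so that the cubes $5Q$ of each color are disjoint.

Let $Q\in\mathcal W_j$ have center $x_Q$. Let $u_Q$ be a smooth map, compactly supported in $5Q$, with $u_Q(x)=x-x_Q$ in $3Q$ and $\norm{Du_Q}\le C$. By \eqref{eq:density}, $|U_{j+1}\cap Q|\le C\beta^{-nq}|Q|$. For large $\beta$ we may apply Lemma \ref{lem:div} with $p=(1+q)/2$ and multiply the resulting field by $\beta^n$. This gives $v_Q$, vanishing outside $3Q$, with
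\begin{equation}\label{eq:vQ}
\dv v_Q\ge\beta^n\one_{U_{j+1}\cap Q}-\varepsilon\one_{5Q},\qquad Dv_Q\prec C\beta^n\one_{5Q}.
\end{equation}
Here $\varepsilon=C\beta^{n-nq/p}$, which tends to $0$ as $\beta\to\infty$.

Let $u_{c,j}$ and $v_{c,j}$ be the sums of $u_Q$ and $v_Q$ over the cubes $Q\in\mathcal W_j$ of color $c$. These maps vanish outside $U_j$ and have Lipschitz constants at most $C$ and $C\beta^n$, respectively. Let $N=n+1$. For a color $c$ and a residue $r$ modulo $N$, set
\[
X_{c,r}=\sum_{j\equiv r}\beta^ju_{c,j},\qquad Y_{c,r}=\sum_{j\equiv r}\beta^jv_{c,j}.
\]
The series converge locally uniformly by \eqref{eq:decay}. Since $\sum_j\beta^j\one_{U_j}\le4w^{1/n}$, they also converge in $W^{1,nq}_\loc$. For $1\le i\le n$, let $f_{c,r,i}\colon\R^n\to\R^n$ be obtained from $X_{c,r}$ by replacing its $i$th component by the $i$th component of $Y_{c,r}$. We define
\[
F=\bigl(\mathrm{id},(f_{c,r,i})_{c,r,i}\bigr),\qquad k_0=1+nNN_0.
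\]
By the rules for $\prec$, we have $DF\prec C\beta^nw^{1/n}$.

\emph{The Jacobian.} At almost every point, we expand $\det Df_{c,r,i}$ multilinearly in its rows. The terms are indexed by tuples $(j_1,\dots,j_n)$ of integers in $[0,J]$ congruent to $r$, and each is at most $C\beta^n\beta^{j_1+\dots+j_n}$ in absolute value. If the indices are not all equal, one of them is at most $J-N$. These terms therefore contribute at most $C\beta^{n+nJ-N}=C\beta^{nJ-1}$ in total.

Since $Du_{c,j}=I$ almost everywhere in $\{Dv_{c,j}\ne0\}$, the term with all indices equal to $j$ is $\beta^{nj}\partial_i(v_{c,j})_i$. Summing over $c$, $r$, and $i$ and using \eqref{eq:vQ}, we get
\begin{align*}
\star F^*\vol^\times_{k_0}
&\ge1+\sum_{j=0}^J\beta^{nj}\bigl(\beta^n\one_{U_{j+1}}-N_0\varepsilon\bigr)-C\beta^{nJ-1}\\
&\ge\beta^{nJ}\bigl(1-2N_0\varepsilon-C/\beta\bigr).
\end{align*}
For large $\beta$ this is at least $\beta^{nJ}/2$. By \eqref{eq:level}, we have proved \eqref{eq:jac}.

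\emph{The lower bound for distances.} Suppose that $q=2$, and let $\rho=|x-y|>0$. Fix $a=a(n)\ge1$ so that $x\in Q\in\mathcal W_j$ and $d_j(x)\ge a\rho$ imply $y\in3Q$. By \eqref{eq:decay}, there is a least $i\ge0$ with $d_i(x)<a\rho$. The ball $B(x,a\rho)$ meets $\R^n\setminus U_i$, so
\[
d_w(x,y)\le C\beta^i\rho.
\]
If $i=0$, the claim follows from the first component of $F$. Otherwise let $j=i-1$, let $c$ be the color of a cube of $\mathcal W_j$ containing $x$, and let $r\equiv j$. Then $u_{c,j}(x)-u_{c,j}(y)=x-y$. The terms of $X_{c,r}(x)-X_{c,r}(y)$ with index $l\le j-N$ have total size at most $C\beta^{j-N}\rho$. Since $d_i\le(a+1)\rho$ at $x$ and $y$, by \eqref{eq:decay} the terms with $l\ge j+N$ have total size at most
\[
C\sum_{l\ge j+N}\beta^l\bigl(d_l(x)+d_l(y)\bigr)\le C\rho\sum_{l\ge j+N}\beta^{l-2(l-j-1)}\le C\beta^{j+2-N}\rho.
\]
As $N\ge3$, for large $\beta$ we obtain $|X_{c,r}(x)-X_{c,r}(y)|\ge\beta^j\rho/2$. Every component of $X_{c,r}$ is a component of $F$, because $n\ge2$. This proves the last claim.
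\end{proof}

From now on we set $k(n)=k_0(n)+n+1$.

\jacthm*

\begin{proof}
After composing with a linear map, it suffices to consider $\omega=\vol^\times_{k_0}$. Choose $q\in(1,2]$ with $w^q\in A_1$. The weights $w_\varepsilon=(M(w^q)+\varepsilon)^{1/q}$ are $(q,A)$-regular uniformly in $\varepsilon>0$, and they decrease to a weight comparable to $w$. Let $F_\varepsilon$ be the corresponding maps from Proposition \ref{prop:jac}, translated so that $F_\varepsilon(0)=0$. Along a sequence $\varepsilon\to0$, they converge weakly in $W^{1,nq}_\loc$ to a map $F$. The upper bound for $\norm{DF_\varepsilon}$ passes to the limit by convexity, and the lower bound for $\star F_\varepsilon^*\omega$ by the weak continuity of minors. The inequality $\star F^*\omega\le\norm{DF}^n$ holds for every calibration.
\end{proof}

\section{Lower semicontinuous metrics}\label{sec:NK}

A field $g$ of symmetric matrices, defined on a set $E\subset\R^n$ of full measure, is \emph{lower semicontinuous} if, for each $x\in E$, we have $g(y)\ge g(x)-o(1)I$ as $y\to x$ in $E$. Let $\mathcal K_\kappa$ be the convex cone of positive definite matrices whose largest eigenvalue is at most $\kappa$ times the smallest. We identify $\R^n$ with $\R^n\times\{0\}\subset\R^{n+1}$.

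\begin{theorem}\label{thm:NK}
Let $g\ge I$ be lower semicontinuous and locally integrable, with values in $\mathcal K_\kappa$. Then there is a $K_0$-quasiconformal homeomorphism $H$ of $\R^{n+1}$, where $K_0=K_0(n,\kappa)$, for which $h=H|_{\R^n}$ belongs to $W^{1,2}_\loc$ and $(Dh)^tDh=g$ almost everywhere.
\end{theorem}

By scaling, we may assume that $g>I$. We first approximate $g$ from below.

\begin{lemma}\label{lem:approx}
There are open sets $\R^n=O_0\supset O_1\supset\cdots$ of full measure and locally constant fields $g_k\colon O_k\to\mathcal K_\kappa$ for which $g_0=I$,
\[
g_k<g_{k+1}\le2g_k\ \text{ in }O_{k+1},\qquad g_k<g\ \text{ in }O_k\cap E,
\]
and $g_k\to g$ almost everywhere. For $k\ge1$, the components of $O_k$ are balls.
\end{lemma}

\begin{proof}
Suppose that $g_k\ge I$ has been defined. For $x\in O_k\cap E$, set
\[
\tau_x=g_k(x)+\frac{g(x)-g_k(x)}{2\norm{g(x)}}.
\]
Then $\tau_x\in\mathcal K_\kappa$ by convexity, $g_k(x)<\tau_x\le2g_k(x)$, and $\tau_x<g(x)$. Let $x$ be a point of approximate continuity of $g$. On every sufficiently small ball $B\subset O_k$ centered at $x$, we have $\tau_x<g$ in $B\cap E$, and $\norm{g-g(x)}\le2^{-k}$ outside a subset of measure $2^{-k}|B|$. By Vitali's theorem, disjoint balls of this kind, of radius at most one, cover almost all of $O_k$. Let $O_{k+1}$ be their union, and let $g_{k+1}=\tau_x$ on the ball centered at $x$.

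By the Borel--Cantelli lemma, for almost every $y$ the centers $x_k$ of the balls of $O_{k+1}$ containing $y$ satisfy $g(x_k)\to g(y)$. The sequence $g_k(y)$ is increasing and bounded. Its increments $(g(x_k)-g_k(y))/(2\norm{g(x_k)})$ therefore tend to zero, and $g_k(y)\to g(y)$.
\end{proof}

For an injective linear map $A\colon\R^n\to\R^{n+1}$, let $\nu_A$ be the unit normal of its image for which $\det(A,\nu_A)>0$, and let $\widehat A=(A,\norm{A}\nu_A)$. A map $H$ of $\R^{n+1}$ is \emph{standard at $x\in\R^n$, with differential $A$}, if it is affine with linear part $\widehat A$ in a neighborhood of $x$ in $\R^{n+1}$. The dilatation does not accumulate in the following step, because the map is modified only where it is standard.

\begin{lemma}\label{lem:step}
There is $K_0=K_0(n,\kappa)$ with the following property. Let $H$ be a $K_0$-quasiconformal homeomorphism of $\R^{n+1}$ which is standard, with differential $A$, at each point of an open set $O\subset\R^n$. Suppose that $\sigma\le A^tA<\tau\le4\sigma$, where $\sigma\in\mathcal K_\kappa$.

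Then there is a $K_0$-quasiconformal homeomorphism $H'$ such that $H'=H$ outside $O\times\R$, the difference $H'-H$ is Lipschitz on $\R^n$, and $H'$ is standard on an open subset of full measure of $O$, with differentials $A'$ satisfying
\[
A^tA\le A'^tA'<\tau,\qquad\tr(\tau-A'^tA')=\Bigl(1-\frac1{4n}\Bigr)\tr(\tau-A^tA).
\]
\end{lemma}

\begin{proof}
We use the following observation. Suppose that a homeomorphism $H$ is affine with linear part $L$ in a bounded open set $Z$. Let $a\in\R^{n+1}$, and let $\zeta$ be a Lipschitz function vanishing outside $Z$ with
\begin{equation}\label{eq:rankone}
\frac{\det(L+a\otimes\nabla\zeta)}{\det L}=1+\langle\nabla\zeta,L^{-1}a\rangle\ge c>0
\end{equation}
almost everywhere. Then $\Phi=\mathrm{id}+\zeta L^{-1}a$ is uniformly increasing on the lines parallel to $L^{-1}a$. It is therefore a bi-Lipschitz homeomorphism preserving $Z$, and $H+\zeta a=H\circ\Phi$.

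We may assume that $\norm A=1$, and we write $\nu=\nu_A$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $D=\tau-A^tA$, with eigenvalues $\delta_i$, and let $b_i=(\delta_i/4n)^{1/2}e_i$. Each vector $p=\sum_i\pm b_i$ satisfies $\langle D^{-1}p,p\rangle=1/4$. Hence
\[
p\otimes p\le D/4,\qquad|p|^2=\tr D/4n\le1.
\]
The map $A'=A+\nu\otimes p$ has $A'^tA'=A^tA+p\otimes p$, and so it satisfies the required relations.

For $x\in O$ and $r>0$, let
\[
\phi(y)=\Bigl(r-\sum_i|\langle y-x,b_i\rangle|\Bigr)_+,\qquad P=\{\phi>0\}.
\]
Take $r$ so small that $\overline P\subset O$ and $H$ is affine in $Z=\{(y,s):|s|<2\phi(y)\}$. Up to a null set, $P$ consists of $2^n$ open simplices $\Delta$, and on each of them $\nabla\phi$ is one of the vectors $p$.

First add $(\phi(y)-|s|/2)_+\nu$ to $H$. Condition \eqref{eq:rankone} holds with $c=1/2$. In the upper and lower halves of $Z\cap(\Delta\times\R)$, the new map is affine with linear parts $L_\pm=(A',(1\mp\tfrac12)\nu)$.

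Next let $d=\min\{\phi,\dist(\cdot,\R^n\setminus\Delta)\}$ and $a_\pm=\norm{A'}\nu_{A'}-(1\mp\tfrac12)\nu$. In the half where $\pm s>0$, add
\[
\pm\bigl(\min\{|s|,\varepsilon(d(y)-|s|)\}\bigr)_+\,a_\pm.
\]
Where the minimum equals $|s|$, the differential becomes $\widehat{A'}$. Elsewhere it differs from $L_\pm$ by at most $C\varepsilon$. The singular values of $A$ and $A'$ lie in $[(4\kappa)^{-1/2},\sqrt2]$, and $\det(A',\nu)=\det(A,\nu)$. Thus, for a small $\varepsilon=\varepsilon(n,\kappa)$, all these differentials have norm at most $C(n,\kappa)$ and determinant at least $c(n,\kappa)>0$. So \eqref{eq:rankone} holds again, and the resulting homeomorphism has dilatation at most some $K_0(n,\kappa)$ in $Z$. It equals $H$ outside $Z$, and it is standard with differential $A'$ at each point of $\Delta$.

By Vitali's theorem, countably many disjoint polytopes $P$ as above cover almost all of $O$. The corresponding modifications take place in disjoint cylinders. Performing them one after another gives $K_0$-quasiconformal maps which converge pointwise and agree with $H$ on the boundaries of the polytopes. By the compactness of normalized quasiconformal maps \cite{Vai}, the limit $H'$ is $K_0$-quasiconformal.
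\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NK}]
We construct $K_0$-quasiconformal maps $H_k$ and decreasing open sets $W_k\subset O_{k+2}$ of full measure, such that $h_k=H_k|_{\R^n}$ is Lipschitz, $H_k$ is standard on $W_k$, and
\begin{equation}\label{eq:squeeze}
g_k\le(Dh_k)^tDh_k<g_{k+1}\quad\text{in }W_k.
\end{equation}
We start with $H_0=\mathrm{id}$ and $W_0=O_2$.

On a component of $W_k$, the matrices $Dh_k$, $g_k$, $g_{k+1}$, and $g_{k+2}$ are constant. Apply Lemma \ref{lem:step} there with $\sigma=g_k$ and $\tau=g_{k+2}$, then apply it on each of the resulting pieces, and so on. After a finite number of rounds, depending on the component, the trace of $\tau-A^tA$ is less than the smallest eigenvalue of $g_{k+2}-g_{k+1}$ on all pieces. Then $g_{k+1}\le A^tA<g_{k+2}$.

As in the lemma, compactness allows us to make countably many modifications in disjoint cylinders. This defines $H_{k+1}$, which equals $H_k$ outside $W_k\times\R$. We let $W_{k+1}$ be the intersection of $O_{k+3}$ with the union of the final pieces. The restrictions to $\R^n$ remain uniformly Lipschitz during this stage, since $g_{k+2}\le2^{k+2}I$.

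All the maps $H_k$ are the identity outside $W_0\times\R$. Hence a subsequence converges locally uniformly to a $K_0$-quasiconformal homeomorphism $H$. For $l>k$, the Lipschitz map $h_l-h_k$ vanishes on the boundary of each component of $W_k$, and $Dh_k$ is constant on that component. Thus $Dh_l-Dh_k$ is orthogonal to $Dh_k$ in $L^2(B)$ for each ball $B$ of $W_0$. In terms of the Hilbert--Schmidt norm,
\[
\int_B|Dh_l-Dh_k|^2=\int_B|Dh_l|^2-\int_B|Dh_k|^2\le\int_B\tr(g-g_k),
\]
and the right side tends to zero. Since $|Dh_k|^2\le\tr g$ and the balls $B$ cover almost all of $\R^n$, the sequence $Dh_k$ converges in $L^2_\loc(\R^n)$. Its limit is $Dh$, and \eqref{eq:squeeze} gives $(Dh)^tDh=g$.
\end{proof}

\section{Solvability of the Beltrami system}\label{sec:Beltrami}

\subsection{Choice of the conformal factor}

Let $G$ be a $K$-bounded measurable conformal structure. We may assume that $K^{-1}I\le G\le KI$ everywhere. We choose a conformal factor whose upward jumps dominate the discontinuities of $G$.

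\begin{lemma}\label{lem:Lusin}
There is a $(2,A)$-regular weight $w\ge1$, where $A=A(n)$, such that $w\in L^p_\loc$ for every $p<\infty$ and the restriction of $G$ to $\{w\le t\}$ is continuous for every $t<\infty$.
\end{lemma}

\begin{proof}
By Lusin's theorem, there are decreasing open sets $V_i$, $i\ge1$, such that $|V_i|\le2^{-i}$ and the restriction of $G$ to $\R^n\setminus V_i$ is continuous. Let
\[
f=1+\sum_i\one_{V_i},\qquad u=(Mf)^{1/2},\qquad w=(Mu)^{1/2}.
\]
Since $u\in A_1$ with a dimensional constant, $w$ is $(2,A)$-regular. We have $w\le1+M(M(f-1))$ and $f-1\in L^p$ for every $p<\infty$. Finally, $w^4\ge f$ everywhere by lower semicontinuity, so $\{w\le t\}$ is disjoint from $V_i$ for $i\ge t^4$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $w$ be as in Lemma \ref{lem:Lusin}, and let $\gamma$ be a field of symmetric matrices with $\gamma\prec C_0w^{2/n}$. Then there is a measurable function $\lambda>0$ for which $\lambda^2G-\gamma$ agrees almost everywhere with a lower semicontinuous field $g$ satisfying
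\[
w^{2/n}I\le g\le C(n,K,C_0)\,w^{2/n}I.
\]
\end{lemma}

\begin{proof}
Write $\gamma=\sum_\alpha(a_\alpha-b_\alpha)E_\alpha$ almost everywhere, where the matrices $E_\alpha$ form the standard basis of the symmetric matrices, $\norm{E_\alpha}=1$, and $a_\alpha,b_\alpha\ge0$ are lower semicontinuous. We may choose these functions so that $s=\sum_\alpha(a_\alpha+b_\alpha)$ satisfies $s\le C_1w^{2/n}<\infty$ on a set $E$ of full measure, where $C_1=C_1(n,C_0)\ge1$.

For $x\in E$, let $\mu(x)$ be the least of the numbers $(2K^2)^j$, $j\ge0$, which is at least $w(x)^{2/n}$. Then $\mu$ is lower semicontinuous, and the restriction of $G$ to each level set of $\mu$ is continuous. Set $T=KC_1$ and $\lambda^2=Ks+T\mu$. Then $\lambda^2G-\gamma=g'+g''$ almost everywhere, where
\[
g'=\sum_\alpha\bigl(a_\alpha(I-E_\alpha)+b_\alpha(I+E_\alpha)\bigr),\qquad g''=s(KG-I)+T\mu G.
\]
Since $I\pm E_\alpha\ge0$, the field $g'$ is lower semicontinuous and $0\le g'\le2sI$. Moreover,
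\begin{equation}\label{eq:gbounds}
K^{-1}T\mu I\le g''\le2KT\mu I\quad\text{in }E.
\end{equation}
This gives the stated bounds for $g=g'+g''$.

It remains to show that $g''$ is lower semicontinuous at $x\in E$. For $y\in E$ near $x$ we have $\mu(y)\ge\mu(x)$. If $\mu(y)>\mu(x)$, then $\mu(y)\ge2K^2\mu(x)$, and \eqref{eq:gbounds} gives $g''(y)\ge g''(x)$. If $y\to x$ with $\mu(y)=\mu(x)$, then $G(y)\to G(x)$ and $s(y)\ge s(x)-o(1)$. Since $KG-I\ge0$, we get $g''(y)\ge g''(x)-o(1)I$.
\end{proof}

\subsection{Proofs of the existence theorems}

\codimthm*

\begin{proof}
Lemma \ref{lem:factor} with $\gamma=0$ gives a field $g=\lambda^2G$ to which Theorem \ref{thm:NK} applies with $\kappa=\kappa(n,K)$. The resulting map $h$ satisfies $\norm{Dh}\le Cw^{1/n}\in L^p_\loc$ for every $p<\infty$.
\end{proof}

\mainthm*

\begin{proof}
Recall that $k=k_0+n+1$, and let $L\colon(\R^n)^k\to\R^m$ be an injective linear map with $L^*\omega=\vol^\times_k$. Choose a line in each of the last $n+1$ factors, and let $Z\subset\R^m$ be the image of their sum under $L$. Let $\iota\colon\R^{n+1}\to Z$ be a linear isometry. Let $L_0\colon(\R^n)^{k_0}\to Z^\perp$ be the restriction of $L$ to the first $k_0$ factors, followed by the orthogonal projection. Then $L_0$ is injective. Since $n\ge2$, the volume form of a factor vanishes on the chosen line. Hence the pull-back of $\omega$ under $(\xi,z)\mapsto L_0\xi+\iota z$ is $\vol^\times_{k_0}$ in the variable $\xi$.

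Let $w$ be the weight from Lemma \ref{lem:Lusin}, and let $F_0$ be the map given by Proposition \ref{prop:jac} for $w$, with $q=2$. By the product rule for $\prec$,
\[
\gamma:=(L_0DF_0)^t(L_0DF_0)\prec Cw^{2/n}.
\]
Let $\lambda$ and $g$ be given by Lemma \ref{lem:factor}. By Theorem \ref{thm:NK}, there is a continuous Sobolev map $h\colon\R^n\to\R^{n+1}$ with $(Dh)^tDh=g$. We define
\[
F=L_0F_0+\iota h.
\]
The two summands take values in orthogonal subspaces, so
\[
(DF)^tDF=\gamma+g=\lambda^2G.
\]
In particular $\norm{DF}^n\le Cw$, and $F\in W^{1,p}_\loc$ for every $p<\infty$. On the other hand,
\[
\star F^*\omega=\star F_0^*\vol^\times_{k_0}\ge C^{-1}w.
\]
Thus $F$ is a quasiregular $\omega$-curve. Finally,
\[
|F(x)-F(y)|\ge|L_0(F_0(x)-F_0(y))|\ge C^{-1}d_w(x,y),
\]
and Lemma \ref{lem:qs} gives the remaining claims. All constants depend only on $\omega$ and $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:applications}]
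A nonconstant quasiregular map has $J_f>0$ almost everywhere, so it induces the bounded structure $G=J_f^{-2/n}(Df)^tDf$. Let $F$ induce $G$, and set $\varphi=f\circ F^{-1}$.

By a theorem of Tukia \cite{Tuk86}, a uniformly quasiconformal group preserves a bounded measurable conformal structure $G$. That is, $(D\psi)^t(G\circ\psi)D\psi$ is almost everywhere a positive multiple of $G$ for each $\psi$ in the group. If $F$ induces $G$, then so does $F\circ\psi$, by the chain rule. Hence $F\circ\psi\circ F^{-1}$ is conformal.
\end{proof}

\subsection{A structure without Lipschitz solutions}

\nonlip*

\begin{proof}
Let $S\subset\R$ be a measurable set such that both $S$ and its complement have positive measure in every interval. Let $G(x)=\operatorname{diag}(2,\frac12,1,\dots,1)$ if $x_n\in S$, and $G(x)=\operatorname{diag}(\frac12,2,1,\dots,1)$ otherwise. Suppose that $F$ induces $G$ and is Lipschitz in a coordinate cube $Q$, and let $a_i$ be the essential supremum of $|\partial_iF|$ in $Q$.

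For almost every $t\in S$, we have $|\partial_2F|=|\partial_1F|/2\le a_1/2$ almost everywhere in the slice $Q\cap\{x_n=t\}$. These slices are dense and $F$ is continuous, so $F$ is $(a_1/2)$-Lipschitz in the variable $x_2$ throughout $Q$. Thus $a_2\le a_1/2$. By symmetry, $a_1\le a_2/2$. Hence $\partial_1F=0$ in $Q$, which contradicts $\lambda>0$.
\end{proof}

\section{Space of calibrations containing many volume forms}\label{sec:generic}

We use the notion of a regular isotropic subspace from Gromov's work on inducing differential forms \cite{Gro}.

\genericthm*

\begin{proof}
Let $l=nk(n)$ and $m\ge m(n):=l+\binom l{n-1}$. Call a form $\omega\in\Lambda^n\R^m$ \emph{regular} if there is an injective linear map $L\colon\R^l\to\R^m$ such that $L^*\omega=0$ and $v\mapsto L^*(v\mathbin{\lrcorner}\omega)$ maps $\R^m$ onto $\Lambda^{n-1}\R^l$.

For such $L$, the derivative of $L'\mapsto L'^*\omega$ at $L$ in the direction $v\otimes\xi$ is $\xi\wedge L^*(v\mathbin{\lrcorner}\omega)$. The derivative is therefore onto $\Lambda^n\R^l$. By the implicit function theorem, for every $\omega'$ near $\omega$ and every small $t>0$ there is an injective $L'$ with $L'^*\omega'=t\,\vol^\times_k$. After rescaling $L'$, we see that every form in a neighborhood of a regular form contains $k$ volume forms.

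We show that regular forms are dense. Given $\omega$, choose linearly independent vectors $e_1,\dots,e_l$ one at a time so that $\omega$ vanishes on their span. This is possible because $e_{j+1}$ is subject to $\binom j{n-1}$ linear conditions, and $m-\binom j{n-1}>j$ for $j<l$. Complete these vectors to a basis. Among the dual coordinates, denote the first $l$ by $x_1,\dots,x_l$, and denote $\binom l{n-1}$ of the others by $y_I$, where $I$ runs over the $(n-1)$-element subsets of $\{1,\dots,l\}$. The forms
\[
\omega_t=\omega+t\sum_Idy_I\wedge dx_I
\]
vanish on the span of $e_1,\dots,e_l$. Let $L$ be the inclusion of this span. On the span of the vectors $\partial/\partial y_I$, the map $v\mapsto L^*(v\mathbin{\lrcorner}\omega_t)$ is a fixed square matrix plus $t$ times the identity. Hence $\omega_t$ is regular for all but finitely many $t$.

Regularity is preserved under division by the comass, so the first claim follows. The second follows from \cite[Theorem 1.10]{IP}, by which the calibrations with the Liouville property form a dense $G_\delta$ set.
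\end{proof}

\end{document}
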